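\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hstar}{h^\ast}
\newcommand{\conv}{\operatorname{conv}}

\title{Palindromic coordinator polynomials of cyclotomic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $m$th roots of unity generate the lattice $\Z[\zeta_m]$ as a monoid, and the growth series of the resulting word length has the form $\frac{h_m(z)}{(1-z)^{\varphi(m)}}$; its numerator is the \emph{coordinator polynomial} of $\Z[\zeta_m]$. Parker (1999) conjectured that $h_m(z)$ is always palindromic. Beck and Ho\c{s}ten (2006) proved this when $m$ has at most two odd prime divisors and conjectured that it fails for $m=105$. We prove that it fails for every $m$ with three or more odd prime divisors. For the same $m$ we show that the \emph{cyclotomic polytope}, the convex hull of the $m$th roots of unity in $\Z[\zeta_m]\otimes\R$, is neither reflexive nor normal. The proof uses a general obstruction: if a generating set of a lattice has a fixed-point-free symmetry of prime order and a palindromic coordinator polynomial, then its convex hull is reflexive.
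\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Lambda$ be a lattice of rank $d\ge1$ and let $M\subset\Lambda$ be a finite set that generates $\Lambda$ as a monoid. The \emph{word length} $\lambda(x)$ of $x\in\Lambda$ is the least number of elements of $M$, with repetition allowed, whose sum is $x$. The number of $x$ with $\lambda(x)\le n$ is the Hilbert function of a standard graded algebra of dimension $d+1$, namely the monoid algebra generated by $(M\cup\{0\})\times\{1\}$. Hence the \emph{growth series} has the form
\begin{equation}\label{eq:growth}
 \sum_{x\in\Lambda}z^{\lambda(x)}=\frac{h_M(z)}{(1-z)^d}\,,
\end{equation}
where $h_M(z)\in\Z[z]$ is the \emph{coordinator polynomial}. We are interested in when it is \emph{palindromic}, meaning that its sequence of coefficients reads the same in both directions. This happens, for instance, for the root lattices of types $A$ and $D$, generated by their roots~\cite{baakegrimm,bhv,conwaysloane}.

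The usual explanation comes from Ehrhart theory. The polytope $P:=\conv(M)\subset\Lambda\otimes\R$ has the origin in its interior, and its \emph{gauge} $\|x\|:=\min\{t\ge0:x\in tP\}$ satisfies $\|x\|\le\lambda(x)$. We call $x\in\Lambda$ a \emph{hole} if $\lambda(x)>\lceil\|x\|\rceil$, or equivalently if $\lambda(x)\ge\|x\|+1$. When there are no holes, $h_M(z)$ coincides with the \emph{$\hstar$-polynomial} of $P$, defined by
\[
 \sum_{n\ge0}|nP\cap\Lambda|\,z^n=\frac{\hstar_P(z)}{(1-z)^{d+1}}\,.
\]
By a theorem of Hibi~\cite{hibi}, $z^d\,\hstar_P(\frac1z)=\hstar_P(z)$ if and only if $P$ is \emph{reflexive}, i.e., every facet of $P$ lies in a hyperplane $\{u=1\}$ where $u$ is a linear form with integer values on $\Lambda$. Holes break this link. For example, $M=\{-1,2\}\subset\Z$ has the palindromic coordinator polynomial $1+z+z^2$, although $P=[-1,2]$ is not reflexive.\footnote{This example also shows that the bound $\deg h_M\le d$ stated in~\cite{beckhosten} needs an additional hypothesis, such as the absence of holes. We will not use that bound.}

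Now let $m\ge2$, let $\zeta_m:=e^{2\pi i/m}$, and let $\mu_m$ be the group of $m$th roots of unity. The \emph{cyclotomic lattice} $\Lambda=\Z[\zeta_m]$ has rank $\varphi(m)$ and is generated as a monoid by $M=\mu_m$. We write $h_m(z)$ for its coordinator polynomial and $\cC_m:=\conv(\mu_m)\subset\Z[\zeta_m]\otimes\R$ for the \emph{cyclotomic polytope}. The lattice points of $\cC_m$ are the origin and the elements of $\mu_m$ \cite[Corollary~9]{beckhosten}. Thus $\cC_m$ is \emph{normal} exactly when there are no holes, and \emph{very ample} exactly when there are finitely many.

Parker~\cite{parker} encountered $h_m(z)$ in coding theory. He conjectured that $h_m(z)=h_{m_0}(z)^{m/m_0}$, where $m_0$ is the product of the primes dividing $m$, and that $h_{m_0}(z)$ is palindromic of degree $\varphi(m_0)$. For prime $m$ this was proved by Kl\o ve (see~\cite{parker}) and again by Patras--Sol\'e~\cite{patrassole}. Beck--Ho\c{s}ten~\cite{beckhosten} proved the factorization for all $m$, and the rest of the conjecture when $m$ has at most two odd prime divisors. They conjectured that palindromicity fails in the first remaining case, $m=105$ \cite[Conjecture~4]{beckhosten}, where the lattice has rank $48$. Our main result decides the question for every~$m$.

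\begin{thm}\label{thm:main}
For $m\ge2$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $m$ has at most two odd prime divisors;
\item $h_m(z)$ is palindromic;
\item $\cC_m$ is reflexive;
\item $\cC_m$ is normal;
\item $\cC_m$ is very ample.
\end{enumerate}
In particular, Parker's conjecture is false, and $h_{105}(z)$ is not palindromic.
\end{thm}

That (1) implies the other four statements is due to Beck--Ho\c{s}ten, who showed that $\cC_m$ is totally unimodular in this case. We prove the four converses. The evidence in~\cite{beckhosten} for the conjecture on $h_{105}(z)$ was a facet computation by Sullivant showing that $\cC_{105}$ is not reflexive, together with the observation that it would therefore be enough to prove that $\cC_{105}$ is normal. By Theorem~\ref{thm:main} it is not. So we need a version of Hibi's theorem that allows holes.

\begin{thm}\label{thm:general}
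Suppose that $M$ is invariant under an automorphism of $\Lambda$ of prime order whose only fixed point is $0$. If $h_M(z)$ is palindromic, then it has degree $d$ and $\conv(M)$ is reflexive.
\end{thm}

For $m=105$, the argument can be summarized in three steps:
\begin{itemize}
\item multiplication by $\zeta_3$ shows that $h_{105}(z)\equiv(1-z)^{48}\pmod 3$, so a palindromic $h_{105}(z)$ would have degree $48$ and satisfy $h_{105}'(1)=24\,h_{105}(1)$;
\item holes can only increase the ratio $h_M'(1)/h_M(1)$, and the corresponding ratio for $\hstar_P(z)$ already exceeds $\frac d2$ unless $P$ is reflexive;
\item the algebraic integer $\frac14\left(5+\sqrt{-15}-\sqrt{21}+\sqrt{-35}\,\right)$ has gauge $\frac{23}2$, so $\cC_{105}$ is not reflexive.
\end{itemize}
The same algebraic integer turns out to be a hole.

The hypothesis of Theorem~\ref{thm:general} holds whenever $M=-M$, that is, for every undirected Cayley graph of $\Z^d$. Palindromicity is therefore rare among such graphs.

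\begin{cor}\label{cor:finite}
For each $d$ there are, up to $\mathrm{GL}_d(\Z)$, only finitely many finite generating sets $M=-M$ of $\Z^d$ with palindromic coordinator polynomial. For $d\le3$ and $0\notin M$, these are exactly the sets of boundary lattice points of centrally symmetric reflexive polytopes.
\end{cor}

We prove Theorem~\ref{thm:general} and Corollary~\ref{cor:finite} in Section~\ref{sec:reflexive}.

Section~\ref{sec:face} constructs a face of $\cC_m$ from three Legendre symbols. It yields a lattice point of half-integral gauge and settles the conjectures of Parker and Beck--Ho\c{s}ten.

In Section~\ref{sec:holes} we construct infinitely many holes, separately for odd and even $m$, and complete the proof of Theorem~\ref{thm:main}.

Section~\ref{sec:reciprocity} treats the reciprocity law for the polynomial that counts the lattice points of word length at most $n$ for large $n$.

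\section{Coordinator Polynomials and Reflexivity}\label{sec:reflexive}

In this section $M$ is an arbitrary finite monoid generating set of $\Lambda$, and $P=\conv(M)$. We compare $h_M(z)$ first with $\hstar_P(z)$ and then with the $\hstar$-polynomial of the boundary of $P$, defined by
\[
 1+\sum_{n\ge1}|\partial(nP)\cap\Lambda|\,z^n=\frac{\hstar_{\partial P}(z)}{(1-z)^d}\,.
\]
The second comparison is a theorem of Betke--McMullen~\cite{betkemcmullen}. We state it in the form given by Bajo--Beck~\cite{bajobeck}, who identify the first summand with $\hstar_{\partial P}(z)$ and prove it by coning a half-open triangulation of $\partial P$ over an interior point.

\begin{thm}\label{thm:bm}
If the lattice $d$-polytope $P$ has an interior lattice point, then
\[
 \hstar_P(z)=\hstar_{\partial P}(z)+z\,b(z)\,,
\]
where $z^d\,\hstar_{\partial P}(\frac1z)=\hstar_{\partial P}(z)$ and $b(z)$ is a polynomial with nonnegative coefficients satisfying $z^{d-1}\,b(\frac1z)=b(z)$.
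\end{thm}

\begin{prop}\label{prop:moment}
We have $h_M(1)=\hstar_P(1)$ and
\[
 2\,h_M'(1)-d\,h_M(1)\ \ge\ \hstar_P(1)-\hstar_{\partial P}(1)\ \ge\ 0\,.
\]
If $P$ is not reflexive, the second inequality is strict.
\end{prop}

\begin{proof}
Let $c$ be the largest word length of a lattice point in the dilate $|M|\,P$. Given $x\in\Lambda$, write $x=\sum_{v\in M}t_v\,v$ with $t_v\ge0$ and $\sum_v t_v=\|x\|$. The lattice point $x-\sum_v\lfloor t_v\rfloor\,v$ lies in $|M|\,P$, so
\[
 \lceil\|x\|\rceil\le\lambda(x)\le\lceil\|x\|\rceil+c\,.
\]
Since $\sum_{x\in\Lambda}z^{\lceil\|x\|\rceil}=\hstar_P(z)/(1-z)^d$, it follows from~\eqref{eq:growth} that
\[
 z^c\,\hstar_P(z)\le h_M(z)\le\hstar_P(z)\qquad\text{ for real }0<z<1\,.
\]
Letting $z\to1$ gives $h_M(1)=\hstar_P(1)$, and then
\begin{equation}\label{eq:derivative}
 h_M'(1)=\lim_{z\to1^-}\frac{h_M(1)-h_M(z)}{1-z}\ \ge\ \lim_{z\to1^-}\frac{\hstar_P(1)-\hstar_P(z)}{1-z}=(\hstar_P)'(1)\,.
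\end{equation}

A polynomial $g(z)$ with $z^k g(\frac1z)=g(z)$ satisfies $2g'(1)=k\,g(1)$. We apply this to the two summands in Theorem~\ref{thm:bm}, with $k=d$ and $k=d+1$ respectively, and obtain
\[
 2\,(\hstar_P)'(1)-d\,\hstar_P(1)=b(1)=\hstar_P(1)-\hstar_{\partial P}(1)\,.
\]
Together with~\eqref{eq:derivative} and $b(1)\ge0$, this gives both inequalities. If $b(1)=0$, then $b(z)=0$, so $z^d\,\hstar_P(\frac1z)=\hstar_P(z)$ and $P$ is reflexive by Hibi's theorem.
\end{proof}

\begin{rmk}
The equality $h_M(1)=\hstar_P(1)$ is a case of Khovanskii's theorem on sumsets~\cite{khovanskii}. When there are no holes, Proposition~\ref{prop:moment} amounts to the known inequality $k_{d-1}\le\frac d2\,k_d$ for the two leading Ehrhart coefficients of $P$; see Bey--Henk--Wills~\cite{bhw} for its equality case and \cite[Corollary~1.2]{bajobeck} for an extension to polytopes without interior lattice points.
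\end{rmk}

To use Proposition~\ref{prop:moment} we need to know the degree of $h_M(z)$, and this is what the symmetry provides.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $p$ be the order of the automorphism. It preserves word length, and all its orbits on $\Lambda\setminus\{0\}$ have size $p$. So the growth series is congruent to $1$ modulo $p$, that is,
\[
 h_M(z)\equiv(1-z)^d\pmod p\,.
\]
If $h_M(z)$ is palindromic, its leading coefficient is $h_M(0)=1$. Its degree therefore does not drop modulo $p$, and must equal $d$. Hence $2\,h_M'(1)=d\,h_M(1)$, and $P$ is reflexive by Proposition~\ref{prop:moment}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Theorem~\ref{thm:general} applies to the automorphism $x\mapsto-x$. Up to $\mathrm{GL}_d(\Z)$ there are finitely many reflexive $d$-polytopes~\cite{lagariasziegler}, and each contains finitely many sets of lattice points. This proves the first statement.

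Let $d\le3$. If $h_M(z)$ is palindromic, then $h_M(z)$ and $\hstar_P(z)$ are both palindromic of degree $d$, and they agree at $z=0$ and at $z=1$. For $d\le3$ this forces them to be equal. Comparing linear terms gives $M\cup\{0\}=P\cap\Z^d$, and the origin is the only interior lattice point of the reflexive polytope~$P$.

Conversely, let $P$ be reflexive and $M=\partial P\cap\Z^d$. Triangulate $\partial P$ using all of $M$. The maximal simplices have dimension at most $2$ and contain no lattice points besides their vertices, so they are unimodular. They lie at lattice distance $1$ from the origin, so the vertices of each form a basis of $\Z^d$. Thus $\lambda(x)=\|x\|$ for all $x\in\Z^d$, and $h_M(z)=\hstar_P(z)$ is palindromic.
\end{proof}

\section{A Face Defined by Legendre Symbols}\label{sec:face}

We will define linear maps on $\Z[\zeta_m]$ one prime at a time, using the tensor product description of $\cC_m$ from~\cite{beckhosten}. If $m=\prod_s s^{a_s}$ is the prime factorization, then multiplication gives an isomorphism
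\begin{equation}\label{eq:tensor}
 \bigotimes_{s\mid m}\Z[\zeta_{s^{a_s}}]\ \cong\ \Z[\zeta_m]\,,
\end{equation}
under which $\mu_m$ consists of the tensor products of elements of the groups $\mu_{s^{a_s}}$. The minimal polynomial of $\zeta_{s^a}$ is $\sum_{i=0}^{s-1}X^{i s^{a-1}}$. Hence a function from $\mu_{s^a}$ to an abelian group extends to an additive map on $\Z[\zeta_{s^a}]$ if and only if it sums to zero on every coset of~$\mu_s$.

\begin{con}\label{con:face}
For a prime $s\mid m$, define linear forms $e_s$ and (if $s$ is odd) $\chi_s$ on $\Z[\zeta_{s^{a_s}}]$ by
\[
 e_s(\zeta_s^i):=\begin{cases}1&\text{if }s\mid i,\\ -\frac1{s-1}&\text{if }s\nmid i,\end{cases}
 \qquad\qquad
 \chi_s(\zeta_s^i):=\left(\frac is\right),
\]
and by letting both vanish on $\mu_{s^{a_s}}\setminus\mu_s$. Here $\left(\frac is\right)\in\{0,\pm1\}$ is the Legendre symbol. Both functions sum to zero on each coset of $\mu_s$.

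Suppose that $p<q<r$ are odd primes dividing $m$, and put
\[
 \alpha:=\frac1{p-1}\le\frac12\,,\qquad\beta:=\frac1{q-1}\le\frac14\,,\qquad\gamma:=\frac1{r-1}\le\frac16\,.
\]
Using~\eqref{eq:tensor}, let $u$ be the linear form on $\Z[\zeta_m]\otimes\R$ obtained by tensoring
\[
 e_p\otimes e_q\otimes e_r+(1-\beta\gamma)\,e_p\otimes\chi_q\otimes\chi_r+(1-\alpha\gamma)\,\chi_p\otimes e_q\otimes\chi_r+(1-\alpha\beta)\,\chi_p\otimes\chi_q\otimes e_r
\]
with the forms $e_s$ for all other primes $s\mid m$.

The \emph{sign vector} of $\omega=\zeta_p^i\zeta_q^j\zeta_r^k\in\mu_{pqr}$ is $\big((\frac ip),(\frac jq),(\frac kr)\big)$. Let $T$ consist of $1$ and of all $\omega\in\mu_{pqr}$ whose sign vector has one zero entry and two equal nonzero entries. Finally, let $\eta_s$ be the sum of $\zeta_s^i$ over the nonzero squares $i$ modulo $s$, and put
\[
 \xi:=2+\eta_p+\eta_q+\eta_r+\eta_p\eta_q+\eta_p\eta_r+\eta_q\eta_r\ \in\ \Z[\zeta_m]\,.
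\]
\end{con}

The value of $u$ at $\omega\in\mu_{pqr}$ depends only on the sign vector of $\omega$. For instance, with $\epsilon_1,\epsilon_2,\epsilon_3\in\{\pm1\}$, the sign vector $(0,\epsilon_2,\epsilon_3)$ gives the value $\beta\gamma+(1-\beta\gamma)\,\epsilon_2\epsilon_3$, and $(\epsilon_1,\epsilon_2,\epsilon_3)$ gives
\begin{equation}\label{eq:generic}
 -\alpha\beta\gamma-(\alpha-\alpha\beta\gamma)\,\epsilon_2\epsilon_3-(\beta-\alpha\beta\gamma)\,\epsilon_1\epsilon_3-(\gamma-\alpha\beta\gamma)\,\epsilon_1\epsilon_2\,.
\end{equation}
All cases are listed in Table~\ref{tab:values}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
nonzero entries of the sign vector & $u(\omega)$, up to permuting $\alpha,\beta,\gamma$\\ \hline
none & $1$\\
two, equal & $1$\\
one & $-\alpha$\\
two, opposite & $-1+2\beta\gamma$\\
three, all equal & $-\alpha-\beta-\gamma+2\alpha\beta\gamma$\\
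three, not all equal & $\alpha+\beta-\gamma-2\alpha\beta\gamma$
\end{tabular}
\medskip
\caption{The values of $u$ on $\mu_{pqr}$.}\label{tab:values}
\end{table}

For $\omega\in\mu_m\setminus\mu_{pqr}$, either $u(\omega)=0$ or
\begin{equation}\label{eq:outside}
 u(\omega)=u(\omega')\prod_{s\in S}\frac{-1}{s-1}
\end{equation}
for some $\omega'\in\mu_{pqr}$ and some nonempty set $S$ of prime divisors of $m$ other than $p,q,r$.

\begin{prop}\label{prop:face}
In the setting of Construction~\ref{con:face}:
\begin{enumerate}[{\rm (a)}]
\item $u=1$ on $T$ and $u<1$ on $\mu_m\setminus T$, so $\conv(T)$ is a face of $\cC_m$;
\item $|T|$ is odd and $\sum_{\omega\in T}\omega=2\xi$;
\item $\|\xi\|=u(\xi)=\frac12|T|$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The first two rows of Table~\ref{tab:values} describe $T$. The values in the next two rows lie strictly between $-1$ and $1$. So do those in the last two rows, because the absolute value of~\eqref{eq:generic} is at most $\alpha+\beta+\gamma-2\alpha\beta\gamma<\frac{11}{12}$. In particular, $-1<u\le1$ on $\mu_{pqr}$. The product over $S$ in~\eqref{eq:outside} equals $-1$ if $S=\{2\}$ and has absolute value at most $\frac12$ otherwise. Hence $u<1$ on $\mu_m\setminus\mu_{pqr}$.

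(b) We have
\[
 |T|=1+\frac{(p-1)(q-1)+(p-1)(r-1)+(q-1)(r-1)}2\,,
\]
and each of the three products is divisible by $4$. The sum of $\zeta_s^i$ over the nonsquares $i$ modulo $s$ is $-1-\eta_s$. So the elements of $T$ with sign vector $\pm(1,1,0)$ add up to
\[
 \eta_p\eta_q+(1+\eta_p)(1+\eta_q)=1+\eta_p+\eta_q+2\,\eta_p\eta_q\,.
\]
Adding $1$ and the two analogous expressions gives $2\xi$.

(c) By (b), $\|\xi\|\le\frac12|T|$. By (a), $u\le1$ on $\cC_m$, so $\|\xi\|\ge u(\xi)=\frac12|T|$.
\end{proof}

\begin{cor}\label{cor:parker}
If $m$ has at least three odd prime divisors, then $\cC_m$ is not reflexive and $h_m(z)$ is not palindromic.
\end{cor}

\begin{proof}
The gauge of a reflexive polytope is a maximum of integral linear forms, so it takes integer values on the lattice. But $\|\xi\|\notin\Z$ by Proposition~\ref{prop:face}. Multiplication by $\zeta_p$ is an automorphism of order $p$ of the lattice $\Z[\zeta_m]$ that preserves $\mu_m$ and fixes only $0$, so the second claim follows from Theorem~\ref{thm:general}.
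\end{proof}

\begin{exmp}\label{ex:105}
In terms of the Gauss sums $g_s:=1+2\eta_s$ we have $\xi=\frac14(5+g_pg_q+g_pg_r+g_qg_r)$. For $m=105$ this is the number in the introduction. Here $|T|=23$, and the values of $u$ on $\mu_{105}\setminus T$ are
\[
 \tfrac{13}{24},\quad\tfrac38,\quad-\tfrac18,\quad-\tfrac16,\quad-\tfrac14,\quad-\tfrac12,\quad-\tfrac34,\quad-\tfrac56,\quad-\tfrac78,\quad-\tfrac{11}{12}\,.
\]
No twelve values of $u$ on $\mu_{105}$ add up to $u(\xi)=\frac{23}2$. So $\xi$ lies in $12\,\cC_{105}$ but has word length at least~$13$.
\end{exmp}

\section{A Proof of Theorem~\ref{thm:main} via Explicit Holes}\label{sec:holes}

It remains to find infinitely many holes when $m$ has at least three odd prime divisors. For odd $m$, the argument of Example~\ref{ex:105} works in general.

\begin{prop}\label{prop:odd}
Let $m$ be odd with at least three prime divisors, and apply Construction~\ref{con:face} to the three smallest ones. Then $n\xi$ is a hole for every odd $n\ge1$.
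\end{prop}

\begin{proof}
We first determine the values of $u$ on $\mu_m$ that lie in $[\frac12,1)$. All primes in~\eqref{eq:outside} are at least $11$, so $|u|\le\frac1{10}$ on $\mu_m\setminus\mu_{pqr}$. This leaves the three values in the last row of Table~\ref{tab:values}. If $p\ge5$, each of them is less than $\alpha+\beta\le\frac14+\frac16<\frac12$. If $p=3$, they are
\[
 \theta:=\tfrac12+\beta-\gamma-\beta\gamma\,,\qquad\tfrac12-\beta+\gamma-\beta\gamma\,,\qquad-\tfrac12+\beta+\gamma-\beta\gamma\,.
\]
The last two are less than $\frac12$, while
\[
 \theta=\frac12+\frac{r-q-1}{(q-1)(r-1)}
\]
lies strictly between $\frac12$ and $\frac34$.

By Proposition~\ref{prop:face}, $\lceil\|n\xi\|\rceil$ equals $N:=\frac12(n|T|+1)$. If $n\xi$ is not a hole, then $n\xi=\omega_1+\dots+\omega_N$ with $\omega_i\in\mu_m$, and so
\[
 \sum_{i=1}^N\big(1-u(\omega_i)\big)=N-\frac{n\,|T|}2=\frac12\,.
\]
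The summands are nonnegative, so each nonzero summand has $u(\omega_i)\in[\frac12,1)$. For $p\ge5$ there is no such value. For $p=3$ it follows that $\frac12$ is an integer multiple of $1-\theta$, which is impossible since $\frac14<1-\theta<\frac12$.
\end{proof}

For even $m$, the negatives of the roots in the fourth row of Table~\ref{tab:values} are also generators. They come close to the hyperplane $\{u=1\}$, and the above proof breaks down. We use the central symmetry of $\cC_m$ instead.

\begin{con}\label{con:weber}
For $n\ge2$, let $L_n:=\Z^n/\Z(1,\dots,1)$, and let $f_1,\dots,f_n\in L_n$ be the images of the unit vectors. Given a lattice $V$ with a finite generating set $N=-N$, we equip $V\otimes L_n$ with the generators $v\otimes f_i$ for $v\in N$ and $1\le i\le n$.

Write $[y_1,\dots,y_n]:=\sum_i y_i\otimes f_i$. Two tuples give the same element exactly when they differ by a constant tuple $(c,\dots,c)$. To express an element as a nonnegative combination of generators, one thus chooses a representing tuple and expresses each of its entries in terms of $N$. This holds over both $\Z$ and $\R$, so for $y=[y_1,\dots,y_n]$,
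\begin{equation}\label{eq:weber}
 \lambda(y)=\min_{c\in V}\,\sum_{i=1}^n\lambda(y_i-c)
 \qquad\text{ and }\qquad
 \|y\|=\min_{c\in V\otimes\R}\,\sum_{i=1}^n\|y_i-c\|\,.
\end{equation}
These are the integer and real versions of the Fermat--Weber problem, which asks for a point of least total distance to $y_1,\dots,y_n$.

Let $L(a,b,n):=L_a\otimes L_b\otimes L_n$, with generators $\pm f_i\otimes f_j\otimes f_k$. Any of its three factors can play the role of $L_n$ above. For distinct odd primes $p,q,r$, the isomorphism~\eqref{eq:tensor} identifies $L(p,q,r)$ with $\Z[\zeta_{pqr}]=\Z[\zeta_{2pqr}]$, generated by $\mu_{2pqr}=\pm\mu_{pqr}$.
\end{con}

We call $\lambda(y)-\|y\|$ the \emph{excess} of $y$, so holes are the elements of excess at least $1$. Because the sizes in $L(a,b,n)$ need not be prime, we can find a small example and then enlarge~it.

\begin{lem}\label{lem:pad}
For every $y\in V\otimes L_n$ there are infinitely many elements of $V\otimes L_{n+2}$ whose excess is at least that of $y$.
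\end{lem}

\begin{proof}
Let $y=[y_1,\dots,y_n]$, and let $c^\ast$ attain the real minimum in~\eqref{eq:weber}. Choose $w\in V$ in the interior of the cone over a facet of $\conv(N)$; the gauge is linear on this cone. For an integer $t\ge1$ put $y^{(t)}:=[y_1,\dots,y_n,tw,-tw]$. Since $N=-N$, every $c\in V\otimes\R$ satisfies
\[
 \|tw-c\|+\|-tw-c\|=\|tw-c\|+\|tw+c\|\ge2t\,\|w\|\,.
\]
For large $t$, both $tw\pm c^\ast$ lie in the chosen cone, so equality holds at $c=c^\ast$. For such $t$, \eqref{eq:weber} gives
\[
 \lambda(y^{(t)})\ge\lambda(y)+2t\,\|w\|\qquad\text{ and }\qquad\|y^{(t)}\|=\|y\|+2t\,\|w\|\,.
\]
These elements have the required excess, and they are distinct because their gauges are.
\end{proof}

\begin{lem}\label{lem:seed}
For every $k\ge1$, the lattice $L(3,3,6k+1)$ contains an element of excess at least~$k$.
\end{lem}

\begin{proof}
Identify $V=L_3\otimes L_3$ with $\Z^4$ using the basis $f_1\otimes f_1$, $f_1\otimes f_2$, $f_2\otimes f_1$, $f_2\otimes f_2$. Up to sign, the generators $f_i\otimes f_j$ of $V$ are the four unit vectors and
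\begin{equation}\label{eq:gens}
 (1,1,0,0),\quad(0,0,1,1),\quad(1,0,1,0),\quad(0,1,0,1),\quad(1,1,1,1)\,.
\end{equation}
Consider the following points $a_i,b_i\in V$, integers $d_i$, and linear forms, the latter given by their coefficient vectors:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|l}
 i&a_i&b_i&d_i&\text{linear forms}\\ \hline
 1&(1,0,0,1)&(0,0,0,0)&2&(1,-1,-1,1),\ (1,0,-1,1),\ (1,-1,0,1)\\
 2&(1,1,0,1)&(0,-1,0,0)&2&(0,1,-1,0),\ (0,1,0,0),\ (1,0,-1,1)\\
 3&(1,1,1,1)&(0,-1,-1,0)&3&(-1,1,1,0),\ (0,1,1,-1)
\end{array}
\]
Put $b_4:=(0,0,-1,0)$. Let $y\in V\otimes L_{6k+1}$ be given by the tuple that contains each of $a_1,b_1,a_2,b_2,a_3,b_3$ exactly $k$ times and $b_4$ once.

All three pairs $a_i,b_i$ have the midpoint $c^\ast:=(\frac12,0,0,\frac12)$. The differences $a_i-b_i$ are $(1,0,0,1)$, $(1,2,0,1)$, and $(1,2,2,1)$, which are sums of $2$, $2$, and $3$ generators, respectively. Also $2(c^\ast-b_4)=(1,0,2,1)$ is a sum of two generators. Taking $c=c^\ast$ in~\eqref{eq:weber} gives
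\begin{equation}\label{eq:upper}
 \|y\|\le7k+1\,.
\end{equation}

Now let $c=(c_1,c_2,c_3,c_4)\in\Z^4$ and $\delta_i:=\lambda(a_i-c)+\lambda(b_i-c)-d_i$. Each form $\psi$ in the table takes values in $\{0,\pm1\}$ on the unit vectors and on the vectors~\eqref{eq:gens}, so $|\psi(v)|\le\lambda(v)$ for all $v\in V$. Each form in row $i$ takes the value $d_i$ on $a_i-b_i$. Hence for any two forms $\psi,\psi'$ in row $i$,
\[
 \delta_i\ \ge\ \psi(a_i-c)+\psi'(c-b_i)-d_i=(\psi'-\psi)(c-b_i)\,.
\]
We pair the first form in each row with the others, in both orders, and obtain
\[
 \delta_1\ge\max\{|c_2|,|c_3|\}\,,\qquad
 \delta_2\ge\max\{|c_3|,|c_1-c_2+c_4-1|\}\,,\qquad
 \delta_3\ge|c_1-c_4|\,.
\]
The three right-hand sides vanish simultaneously only at $c^\ast\notin\Z^4$, so $\delta_1+\delta_2+\delta_3\ge1$. The sum in the first formula of~\eqref{eq:weber} equals
\[
 7k+k\,(\delta_1+\delta_2+\delta_3)+\lambda(b_4-c)\,.
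\]
If $c\ne b_4$, this is at least $8k+1$. If $c=b_4$, then $\delta_1,\delta_2\ge1$, and it is at least $9k\ge8k+1$. Therefore $\lambda(y)\ge8k+1$, and the lemma follows from~\eqref{eq:upper}.
\end{proof}

\begin{prop}\label{prop:even}
Let $m$ be even and divisible by odd primes $p<q<r$. Then $\Z[\zeta_m]$ contains infinitely many elements of excess at least $\lfloor\frac r6\rfloor\ge1$.
\end{prop}

\begin{proof}
Let $k:=\lfloor\frac r6\rfloor$. The differences $p-3$, $q-3$, and $r-(6k+1)$ are even and nonnegative, and $q-3>0$. So we can pass from $L(3,3,6k+1)$ to $L(p,q,r)$ by one or more applications of Lemma~\ref{lem:pad}, each to one of the three factors. Together with Lemma~\ref{lem:seed}, this proves the proposition for $m=2pqr$.

For general $m$, it suffices to show that the inclusion $\Z[\zeta_{2pqr}]\subseteq\Z[\zeta_m]$ does not decrease the excess. It does not increase the gauge, since $\cC_{2pqr}\subseteq\cC_m$. To compare word lengths, define an additive map $\rho_s$ on each factor of~\eqref{eq:tensor}:
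\begin{itemize}
\item for $s\in\{p,q,r\}$, let $\rho_s\colon\Z[\zeta_{s^{a_s}}]\to\Z[\zeta_s]$ fix the elements of $\mu_s$ and send the other elements of $\mu_{s^{a_s}}$ to $0$;
\item for every other prime $s\mid m$, let $\rho_s\colon\Z[\zeta_{s^{a_s}}]\to\Z$ send $1$ to $1$, $\zeta_s$ to $-1$, and the other elements of $\mu_{s^{a_s}}$ to $0$.
\end{itemize}
These values sum to zero on each coset of $\mu_s$, so the maps are well defined. Their tensor product $\rho\colon\Z[\zeta_m]\to\Z[\zeta_{2pqr}]$ is the identity on $\Z[\zeta_{2pqr}]$ and maps $\mu_m$ into $\mu_{2pqr}\cup\{0\}$. Applying $\rho$ to an expression of $y\in\Z[\zeta_{2pqr}]$ as a sum of $n$ elements of $\mu_m$ writes $y$ as a sum of at most $n$ elements of $\mu_{2pqr}$. So the inclusion does not decrease word length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $m$ has at most two odd prime divisors. Beck--Ho\c{s}ten~\cite{beckhosten} proved that $\cC_m$ is then normal and that $h_m(z)$ is palindromic. This gives (2), (4), and (5), and (3) follows from Theorem~\ref{thm:general}.

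If $m$ has at least three odd prime divisors, then (2) and (3) fail by Corollary~\ref{cor:parker}. By Propositions~\ref{prop:odd} and~\ref{prop:even} there are infinitely many holes, so (4) and (5) fail as well.
\end{proof}

\begin{rmk}
When $m$ has at least three odd prime divisors, the congruence in the proof of Theorem~\ref{thm:general} shows that $\deg h_m\ge\varphi(m)$. Our arguments do not decide whether equality holds.
\end{rmk}

\section{Reciprocity for Growth Polynomials}\label{sec:reciprocity}

We return to an arbitrary finite monoid generating set $M$ and write $h_M(z)=\sum_i h_{M,i}\,z^i$. By~\eqref{eq:growth}, for large $n$ the number of $x\in\Lambda$ with $\lambda(x)\le n$ is given by the polynomial
\[
 F_M(n):=\sum_i h_{M,i}\binom{n+d-i}d\,.
\]
Conway--Sloane~\cite{conwaysloane} gave a sufficient condition for the \emph{reciprocity law}
\begin{equation}\label{eq:reciprocity}
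 F_M(-n)=(-1)^d\,F_M(n-1)\,,
\end{equation}
which in our terms says that $\conv(M)$ is reflexive and there are no holes. Inoue--Nakamura~\cite{inouenakamura} extended their result to periodic graphs. Proposition~\ref{prop:moment} shows that reflexivity is also necessary, and here no symmetry of $M$ is required.

\begin{cor}
If $F_M(n)$ satisfies~\eqref{eq:reciprocity}, then $\conv(M)$ is reflexive. The cyclotomic lattice $\Z[\zeta_m]$ satisfies~\eqref{eq:reciprocity} if and only if $m$ has at most two odd prime divisors.
\end{cor}

\begin{proof}
The two leading coefficients of $F_M(n)=k_d\,n^d+k_{d-1}\,n^{d-1}+\cdots$ are
\[
 k_d=\frac{h_M(1)}{d!}\qquad\text{ and }\qquad k_{d-1}=\frac{(d+1)\,h_M(1)-2\,h_M'(1)}{2\,(d-1)!}\,.
\]
Comparing the coefficients of $n^{d-1}$ in~\eqref{eq:reciprocity} gives $2k_{d-1}=d\,k_d$, that is, $2\,h_M'(1)=d\,h_M(1)$. So $\conv(M)$ is reflexive by Proposition~\ref{prop:moment}. For $M=\mu_m$, Theorem~\ref{thm:main} then shows that $m$ has at most two odd prime divisors.

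Conversely, for such $m$ the polynomial $h_m(z)$ is palindromic of degree $d=\varphi(m)$, by Theorems~\ref{thm:main} and~\ref{thm:general}. Now~\eqref{eq:reciprocity} follows from the identity $\binom{-n+d-i}d=(-1)^d\binom{n-1+i}d$.
\end{proof}

\end{document}
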